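# The spin 1/2 dimer-plaquette chain: Proof of the first order transition and of the gap on the orthogonal-dimer line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Heisenberg chain with plaquette bonds $J_p$, dimer bonds $J_d$ and frustrating diagonals $J_f$. For all $J_p,J_d>0$ we prove that frustration produces exactly one first order transition, and that states mixing the two phases remain gapped even at the transition. In the plaquette phase we prove an explicit, size-independent gap for $J_d<\frac{30}{23}J_p$. Together these results establish the gap of the orthogonal-dimer chain $J_f=J_d$ at every coupling ratio, without computer assistance. The recent proof of the Haldane gap also yields a gap for $J_d\gg J_p$.

## 1 Introduction

The dimer-plaquette chain is a one-dimensional relative of the spin models for CaV$_4$O$_9$ and SrCu$_2$(BO$_3$)$_2$. Richter, Ivanov and Schulenburg [1] found that it is gapped for all couplings, and that frustration drives it directly from a plaquette state into a product of dimer singlets. They obtained the plaquette gap by diagonalisation and perturbation theory. For the direct transition they invoked a linear programming scheme.

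Later work supports this picture through a sigma-model mapping [2], series expansions and DMRG [3]. On the orthogonal-dimer line $J_f=J_d$ the transition was located at $J_p/J_d=0.81900$ [3].

Rigorous perturbation theory [4] gives a plaquette gap only for sufficiently small $J_d/J_p$. The computer-assisted proof of the Haldane gap [5] has been extended to several other chains at selected couplings [6]. We know of no earlier proof for the present chain at $J_d\approx J_p$.

Section 2 states the results and treats the transition. Section 3 proves the explicit gap, and Section 4 describes what remains open.

## 2 Model and general results

Take a ring with an even number $N$ of plaquettes. Plaquette $n$ contains the spins $\mathbf L_n,\mathbf a_n,\mathbf b_n,\mathbf R_n$, each of length $1/2$. With $\mathbf T_n=\mathbf a_n+\mathbf b_n$,

$$H=\sum_{n=1}^N\big[J_p(\mathbf L_n+\mathbf R_n)\cdot\mathbf T_n+J_d\,\mathbf R_n\cdot\mathbf L_{n+1}+J_f\,\mathbf a_n\cdot\mathbf b_n\big],\qquad J_p,J_d>0. \tag{1}$$

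### (i) Sectors

Each $T_n\in\{0,1\}$ is conserved [1].

- If all $T_n=0$, the dimers decouple. The lowest state $\Psi_D$ has energy $-\frac34(J_d+J_f)N$, and the gap in this sector is $J_d$.
- If all $T_n=1$, then $H=H_P+NJ_f/4$, where $H_P$ is a bipartite chain with cell $(\frac12,1,\frac12)$.
- All other sectors are called *mixed*.

By the Lieb–Mattis theorem [7], $H_P$ has a unique ground state $\Psi_P$, which is a singlet. For each value of $S^z$, its lowest state has strictly positive amplitudes after the Marshall signs are removed.

Let $E_N$ and $\Delta_N$ be the ground-state energy and the gap of $H_P$, and put $e=\lim E_N/N$. The cluster bound of [1] reads

$$J_f^c:=-\tfrac34J_d-e\ \le\ \tfrac12\Big(J_p-J_d+\sqrt{J_d^2-2J_dJ_p+9J_p^2}\Big). \tag{2}$$

### (ii) Main result

**Theorem.**

**(a)** *For all $J_p,J_d>0$ there is $\sigma>0$, independent of $N$ and $J_f$, such that every level of a mixed sector lies at least $\sigma+|J_f-J_f^c|$ above the ground-state energy of $H$.*

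**(b)** *If $23J_d<30J_p$, then for every even $N$*

$$\Delta_N\ge\Delta_*:=\min\Big\{\frac{J_p}{15},\ \frac{30J_p-23J_d}{120}\Big\}.$$

**(c)** *There is a finite $x_0$ such that $J_d>x_0J_p$ implies $\Delta_N\ge\frac{\ln20}{1568}\,J_p^2/J_d$ for all even $N\ge2304$.*

By (a), the limiting energy per plaquette is $\min\{-\frac34(J_d+J_f),\ e+\frac14J_f\}$. As a function of $J_f$ it has a single kink, at $J_f^c$.

**Corollary.** *Suppose $J_f>J_f^c$, or that the hypothesis of (b) or (c) holds. For large even $N$, all states orthogonal to $\Psi_P$ and $\Psi_D$ lie above the ground-state energy by a positive amount independent of $N$. For $J_f\ne J_f^c$ the ground state is unique and uniformly gapped. These conclusions hold on the entire line $J_f=J_d$, which crosses the transition exactly once.*

*Proof.* The first two claims follow by comparing the three kinds of sector. On the line $J_f=J_d$, (2) gives $J_f>J_f^c$ whenever $J_d/J_p>(1+\sqrt{17})/4=1.280\ldots$. Part (b) covers $J_d/J_p<30/23=1.304\ldots$, so the two ranges overlap. Finally, $J_d-J_f^c=\frac74J_d+e$ is negative at $J_d=0$, and it increases with slope at least 1 because $\mathbf R\cdot\mathbf L\ge-\frac34$. ∎

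### (iii) Spatial transfer matrix

We use reflection positivity [8] in the transfer-matrix form of [5,6]. Put $\tau=\beta/M$, $A_0=1$ and $A_\mu=i\sqrt{\tau J_d}\,S^\mu$ for $\mu=x,y,z$. Then $1-\tau J_d\,\mathbf R\cdot\mathbf L=\sum_\mu A_\mu\otimes A_\mu$.

Let $h=J_p(\mathbf L+\mathbf R)\cdot\mathbf T$ with $T=1$. For words $\mu,\nu$ of length $M$ define

$$\mathcal K_{\mu\nu}=\operatorname{Tr}\prod_{k=1}^M e^{-\tau h}A^L_{\mu_k}A^R_{\nu_k},\qquad v_\mu=\operatorname{Tr}\prod_{k=1}^MA_{\mu_k}.$$

Both are real, since every factor commutes with time reversal. The exchange $L\leftrightarrow R$ shows that $\mathcal K$ is symmetric. Trotter's formula gives

$$Z_N(\beta):=\operatorname{Tr}e^{-\beta H_P}=\lim_{M\to\infty}\operatorname{Tr}\mathcal K^N. \tag{3}$$

For even $N$ we have $\operatorname{Tr}\mathcal K^{jN}\le(\operatorname{Tr}\mathcal K^N)^j$. Letting $M$, $\beta$ and $j$ tend to infinity in this order gives

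$$E_N\le Ne. \tag{4}$$

### (iv) The direct transition: proof of (a)

Singlet plaquettes cut the ring into fragments. A fragment consists of $n\ge0$ triplet plaquettes and two end spins, joined by $n+1$ dimer bonds. Let $F_n$ be its ground-state energy at $J_f=0$. Then $F_0=-\frac34J_d$, and we put

$$\varepsilon_n=F_n-F_0-ne=o(n).$$

The partition function of the fragment is $\lim v^{\mathsf T}\mathcal K^nv$. The Cauchy–Schwarz inequality, followed by $\beta\to\infty$, gives

$$2\varepsilon_{m+n}\ge\varepsilon_{2m}+\varepsilon_{2n}\qquad(m,n\ge0).$$

Thus $\varepsilon_{2k}$ is concave in $k$. It is also $o(k)$, so it is nondecreasing from $\varepsilon_0=0$. Taking $m=0$ gives $\varepsilon_n\ge\varepsilon_{2n}/2\ge\varepsilon_2/2=:\sigma$ for all $n\ge1$.

To see that $\sigma>0$, consider the ground state of the fragment $n=2$. By [7] it is a singlet, so it is formed from one end spin and a doublet of the remaining spins. Projected onto this doublet, the neighbour of the end spin acts as $\lambda$ times a spin $1/2$. Hence $F_2=F'-\frac34J_d\lambda$, where $F'$ is the mean energy of the doublet.

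Coupling the doublet and its mirror image into a singlet gives a trial state for $n=4$, so $F_4\le2F'-\frac34J_d\lambda^2$. Therefore

$$0\le\varepsilon_4\le2\varepsilon_2-\tfrac34J_d(1-\lambda)^2.$$

If $\lambda=1$, the end dimer would be an exact singlet. This contradicts the strict positivity of all Marshall amplitudes, so $\sigma>0$.

A sector with $0<k<N$ singlets has $k$ fragments, at least one of which has $n\ge1$. Its energy is at least $\sigma+ke_D+(N-k)e_P$, where $e_D=-\frac34(J_d+J_f)$ and $e_P=e+\frac14J_f$. By (4), the ground-state energy is at most $N\min(e_D,e_P)$. Since $e_P-e_D=J_f-J_f^c$, part (a) follows. ∎

### (v) The Haldane limit: proof of (c)

We quote two results of [5], as presented in [6]. Consider the defects

$$1-\frac{Z_{2n}(\beta)}{Z_n(\beta)^2},\qquad 1-\frac{Z_{2n}(2\beta)}{Z_{2n}(\beta)^2}.$$

1. Suppose a chain has a representation (3) with real symmetric $\mathcal K$. If both defects are at most $0.01$ for one even $n$ and one $\beta$, then its gap is at least $(\ln20)/\beta$ for all even $N\ge n$.
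2. For the spin-1 Heisenberg chain at $(n,\beta)=(2304,784)$, the defects are at most $0.0085$ and $0.0056$. This input is computer-assisted.

Now fix $N$ and let $J_p/J_d\to0$. Shift $H_P$ by $N(\frac34J_d+J_p^2/J_d)$, which leaves the defects unchanged, and measure energy in units of $J_p^2/2J_d$. By second order perturbation theory [1], the lowest $3^N$ levels converge to those of the spin-1 ring, while all other levels diverge.

Only $N=2304$ and $N=4608$ enter the criterion. Both defects are therefore below $0.01$ once $J_p/J_d$ is small enough. ∎

## 3 Spin loops versus clusters: proof of (b)

We use the loop representation of Aizenman and Nachtergaele [9]. Here the spin loops cross each other, so we enclose them in planar clusters and count the turns of a cluster boundary.

For the planar random-cluster model with $q=4$, such a count underlies the identity for Smirnov's observable [10]. Related identities give exponential decay away from criticality [11]. Our weights are not random-cluster weights, and the identity must be replaced by inequalities.

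Rotate one sublattice by $\pi$ about the $y$ axis. On opposite sublattices, $U_{ij}=\frac12-2\mathbf S_i\cdot\mathbf S_j$ becomes $(|00\rangle+|11\rangle)(\langle00|+\langle11|)$. Let $X_n$ exchange $a_n$ and $b_n$, and put $\Pi_n=(1+X_n)/2$ and $\Pi=\prod\Pi_n$. On the range of $\Pi$,

$$H_P=\text{const}-J_p\sum_n\Pi_n(U_{L_na_n}+U_{b_nR_n})\Pi_n-\frac{J_d}2\sum_nU_{R_nL_{n+1}}. \tag{5}$$

### 3.1 Reduction to the spin gap

Lee–Yang zeros give gaps for magnets in a field [12]. We need the following zero-field statement.

**Lemma 1.** *The first excited level of $H_P$ contains a state of nonzero spin.*

*Proof.* Associate to an operator $O$ the polynomial $\sum O_{\mu\nu}z^\mu w^\nu$, where $\mu,\nu$ are bit strings. Encode vectors in the same way. Call $O$ *Lee–Yang* if its polynomial has no zero in the open unit polydisc.

By Asano's theorem [13], $1+\tau X$ is Lee–Yang for $\tau\ge0$, and nonzero products and limits of Lee–Yang operators are Lee–Yang. The operator $1+\tau U$ has the same polynomial as $1+\tau X$ with two variables exchanged. By (5) and Trotter's formula, $\Pi e^{-t(H_P-E_N)}$ is Lee–Yang.

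Suppose the first excited level has a real orthonormal basis of singlets $\phi_k$. Substitute $z_j=e^{i\theta_j}$ and multiply each polynomial by $e^{-i\sum\theta_j/2}$. Singlets are invariant under the global spin flip, so $\psi=\Psi_P$ and the $\phi_k$ become real functions of real $\theta$. With $\epsilon=e^{-t\Delta_N}$, the function

$$\psi(\theta)\psi(\theta')+\epsilon\sum_k\phi_k(\theta)\phi_k(\theta')+o(\epsilon)$$

has no zero when all imaginary parts are positive.

Let $\theta^0$ be a real zero of $\psi$ with $c=\partial_j\psi(\theta^0)\ne0$. Set $\theta=\theta'=\theta^0+\sqrt\epsilon\,\xi\,\hat e_j$ and divide by $\epsilon$. The limit is $c^2\xi^2+\sum_k\phi_k(\theta^0)^2$. If the sum were positive, Hurwitz's theorem would give a zero with $\operatorname{Im}\xi>0$. That zero would persist when the other variables receive small positive imaginary parts, which is impossible. So every $\phi_k$ vanishes at $\theta^0$.

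Write the polynomial of $\psi$ as $\psi_0+z_j\psi_1$. Flip symmetry gives $|\psi_0|=|\psi_1|$ on the torus of the other variables. At almost every point of that torus, $z_j=-\psi_0/\psi_1$ is therefore a simple zero on the unit circle. Since $\phi_k$ is affine in $z_j$ and shares this zero, $\phi_k/\psi$ does not depend on $z_j$. This holds for every $j$, contradicting $\phi_k\perp\psi$. ∎

### 3.2 Loop representation

Draw vertical lines $L_n,a_n,b_n,R_n$, in this order, on a cylinder of height $\beta$. Shade the *ribbons* between $L_n,a_n$ and between $b_n,R_n$. Let $\Omega$ be $\Pi$ applied to the product of singlets on these pairs. Expanding $\langle\Omega|e^{-\beta H_P}|\Omega\rangle$ by (5) produces three kinds of object.

- *Cuts* occur on each ribbon at Poisson rate $J_p$. A cut severs the ribbon and leaves two *ends*.
- *Bridges* occur between $R_n$ and $L_{n+1}$ at rate $J_d/2$. A bridge is a thin shaded band with an upper and a lower *side*.
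- The cuts of plaquette $n$ divide time into intervals. Each interval carries one *link*, open ($X_n$) or closed ($1$), each with weight $1/2$. An open link is drawn as a shaded band between $a_n$ and $b_n$, anywhere in its interval.

*Clusters* are the components of the shaded set. *Spin loops* follow the boundary of this set, except that the lines $a_n,b_n$ cross at an open link. A configuration has the additional weight $w=2^{\#\text{spin loops}}$. We write $\mathbb P$ and $\mathbb E$ for the normalised measure.

Two facts will be used repeatedly.

**(F1)** A spin loop stays within one cluster.

**(F2)** Erasing a cut, adding a bridge or opening a link multiplies $w$ by 2 if the two strands involved lie on one spin loop, and by $1/2$ otherwise.

Fact (F2) holds because all three operations respect the orientation that is upward on one sublattice and downward on the other.

Let $y$ be the bottom of the ribbon $(L_1,a_1)$ and let $K$ be its cluster. The ratio

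$$\langle\Omega|\sigma^z_{L_1}e^{-\beta H_P}\sigma^z_{L_1}|\Omega\rangle\big/\langle\Omega|e^{-\beta H_P}|\Omega\rangle$$

is the probability that one spin loop passes through both the bottom and the top of $L_1$.

In the original basis, rotation invariance lets us replace $\sigma^z_{L_1}\Omega$ by $\sqrt2S^+_{L_1}\Omega$. This nonzero vector has Marshall signs, so it overlaps the lowest state with $S^z=1$. Lemma 1 and (F1) give, for some $c_N>0$ independent of $\beta$,

$$c_Ne^{-\beta\Delta_N}\le\mathbb P(K\text{ reaches height }\beta). \tag{6}$$

### 3.3 Turns of the hull

Complete the cylinder to a sphere, with a point $\infty$ above the top. The *hull* $\Gamma$ is the boundary curve of $K$ that separates it from $\infty$.

Fix $0<t<\beta$, and draw each link whose interval contains $t$ just below $t$. Let $m(t)$ be the number of vertical lines that belong to $\Gamma$ at height $t$. On the part of $\Gamma$ above $t$, let

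- $C$ count the ends of cuts,
- $C_\beta$ count the tops of ribbons at height $\beta$,
- $B$ count the sides of bridges,
- $A$ count the sides of open links.

Every ribbon top belonging to $K$ lies on $\Gamma$.

Orient $\Gamma$ with $K$ on its left. It turns by $+\pi$ at each end or top, and by $-\pi$ at each side. A simple arc above height $t$ with both endpoints at that height has total turning $\pm\pi$. If $\Gamma$ lies entirely above $t$, it winds around the cylinder and has total turning zero. Hence

$$C+C_\beta-B-A\le m(t)/2. \tag{7}$$

### 3.4 Two bounds for the dimer bonds

Call a cut *outer* if both its ends lie on $\Gamma$ and, once the cut is erased with the links kept, the hull passes that place along the line $L$ or $R$. Define

$$\kappa=\begin{cases}0&\text{for an outer cut with both ends on one spin loop,}\\ 3/4&\text{for any other outer cut,}\\ \text{the number of its ends on }\Gamma&\text{for a cut that is not outer.}\end{cases}$$

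Let $m_o(s)$ count the lines $L_n,R_n$ on $\Gamma$ at height $s$.

**Lemma 2.** *With the sum taken over cuts above $t$,*

$$\mathbb EB\le\frac{J_d}2\int_t^\beta\mathbb Em_o(s)\,ds,\qquad B\le\sum\kappa+\frac{m(t)+C_\beta}2. \tag{8}$$

*Proof.* Insert a trial bridge at height $s$ and let $\rho$ be the resulting factor in $w$.

If the bridge joins different clusters, then $\rho=1/2$. Its sides can lie on the new hull only if one of the two lines was on $\Gamma$. If it joins a cluster to itself, then $\rho\le2$. At most one side lies on the new hull, and only if both lines were on $\Gamma$.

In both cases, $\rho$ times the number of sides on the new hull is at most the number of the two lines on $\Gamma$. The Poisson insertion formula gives the first bound.

For the second bound, fix a configuration and a dimer bond, and put

$$u(s)=\rho\,\big(\mathbf 1[\text{upper side on the new hull}]-\mathbf 1[\text{lower side on the new hull}]\big).$$

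Then $|u|\le2$, and $u=0$ unless both lines lie on $\Gamma$. The function $u$ changes only at bridges of this bond and at cuts of the two adjacent ribbons.

Next to an existing bridge, the trial bridge encloses a small hole and has $\rho=2$. So $u$ increases there by twice the number of sides of that bridge on $\Gamma$.

At a cut, $u$ decreases by at most $2\kappa$. This is immediate if the cut is not outer. For an outer cut we may assume that the line across the dimer bond is on $\Gamma$, since otherwise $u=0$ on both sides.

The erased cut and the two trial bridges, just below and just above it, then form a small triangle. They split the rest of the face of $K$ containing $\infty$ into three sectors. Since the cut is outer, $\infty$ lies behind one of the trial bridges. So $u$ has the same sign just below and just above the cut.

Each of the two magnitudes is 2 or $1/2$, and they agree if the ends lie on one spin loop. The jump is therefore zero in that case, and at most $3/2$ in size otherwise.

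Summing the jumps over all bonds gives $2B\le2\sum\kappa+\sum(u(\beta^-)-u(t))$. The last sum is at most $C_\beta+m(t)$. ∎

We now assign a *score* to each cut. Start with $26$ for each end on $\Gamma$ and subtract $3\kappa$. For each of the two adjacent links that is open, subtract 20 if its near side lies on $\Gamma$, and 6 if its far side does.

Every link side on $\Gamma$ above $t$ is then charged 26 in total, except at the last link of a plaquette. The missing charge there is at most 26, and it arises only if both ribbon tops of that plaquette lie on $\Gamma$. The total missing charge is thus at most $13C_\beta$.

Multiply (7) by 26, write $26B=23B+3B$, and apply the second bound in (8) to $3B$. This gives

$$\sum\text{score}-23B+11C_\beta\le15\,m(t). \tag{9}$$

### 3.5 The local estimate

**Lemma 3.** $\ \mathbb E\big[\sum\text{score}-23B\big]\ge15\Delta_*\int_t^\beta\mathbb Em(s)\,ds.$

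*Proof.* Consider a possible cut on a left ribbon. Right ribbons are treated by reflection. Slide the adjacent links into a small disc crossed by the lines $L,a,b$, and fix everything outside the disc.

**Diagrams.** Number the lower legs $L,a,b$ by $1,2,3$ and the upper legs $b,a,L$ by $4,5,6$. The boundary of the disc has three shaded segments, $p=(1,2)$, $r=(3,4)$ and $q=(5,6)$. Its unshaded segments are $d=(2,3)$, $f=(4,5)$ and $\ell=(6,1)$.

There are four diagrams $W_{ij}$ with a cut and two diagrams $V_i$ without one. An index 1 denotes an open link, and the lower link is listed first. We give their boundary arcs the following values.

| Diagram | Arcs and values |
|---|---|
| $W_{00}$ | (12): 23, (56): 23, (34): 0 |
| $W_{10}$ | (23): −6, (14): 3, (56): 23 |
| $W_{01}$ | (45): −6, (36): 3, (12): 23 |
| $W_{11}$ | (23): −6, (45): −6, (16): 6 |
| $V_0$ | (16): −30, (25): −21, (34): 21 |
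| $V_1$ | (16): −30, (23): 0, (45): 0 |

The value of a diagram is the sum over its arcs on $\Gamma$. An outer cut receives a bonus of 6 if its ends lie on one spin loop, and $15/4$ otherwise. With this bonus, the value of $W_{ij}$ is exactly its score. The values of the $V_i$ are auxiliary.

**Weights.** The *class* of the exterior records which of the strands at $p,q,r$ share a spin loop in $W_{00}$. Class 0 means that no two do. By (F2) the relative weights are as follows.

| Class | $W_{00}$ | $W_{10}$ | $W_{01}$ | $W_{11}$ | $V_0$ | $V_1$ |
|---|---|---|---|---|---|---|
| 0 | 4 | 2 | 2 | 1 | 2 | 1 |
| $pq$ | 4 | 2 | 2 | 4 | 8 | 4 |
| $pr$ | 4 | 8 | 2 | 4 | 2 | 4 |
| $qr$ | 4 | 2 | 8 | 4 | 2 | 4 |
| $pqr$ | 4 | 8 | 8 | 4 or 16 | 8 | 4 or 16 |

Let $S$ be the weighted sum of the six values. Let $g$ be the total weight of those $V_i$ in which $L$ lies on $\Gamma$. Let $g'$ be the corresponding weight for leg 5. We claim that

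$$S\ge0,\qquad S+6g\ge2g'. \tag{10}$$

**Enumeration.** Outside the disc, cluster boundaries pair the six legs without crossing. The *type* of the exterior records which of $p,q,r$ are connected there. The three exterior arcs leave four regions, which we name by their segments. Their adjacencies are:

- type 0: $p$, $q$ and $r$ each border $\ell df$;
- type $pq$: the path $\ell-pq-df-r$;
- type $pr$: the path $d-pr-\ell f-q$;
- type $qr$: the time reverse of type $pr$;
- type $pqr$: $\ell$, $d$ and $f$ each border $pqr$.

By (F1), the class is either 0 or equal to the type, except that type $pqr$ allows every class.

If $y$ is not connected to $p$, $q$ or $r$, or lies in the same region as $\infty$, then $\Gamma$ avoids the disc and (10) is trivial. Otherwise, follow the path of regions from $y$ to $\infty$. The hull is the first closed boundary curve crossed an odd number of times. If there is none, it avoids the disc.

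Up to time reversal this leaves the 19 cases below. The values exclude bonuses, and a star marks the outer cuts we use. The last column gives lower bounds for $S$, one for each allowed class, in the order of the weight table.

| No. | Type | $y$ | $\infty$ | $W_{00}$ | $W_{10}$ | $W_{01}$ | $W_{11}$ | $V_0$ | $V_1$ | $S\ge$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 0 | $p$ | $\ell df$ | 23 | −3 | 23 | −6★ | −51 | −30 | 0 |
| 2 | 0 | $r$ | $\ell df$ | 0 | −3 | −3 | −6★ | 21 | −30 | 0 |
| 3 | 0 | $p$ | $q$ | 23 | −3 | 23 | 0 | 0 | 0 | 132 |
| 4 | 0 | $p$ | $r$ | 23 | 0 | 23 | 0 | −51 | 0 | 36 |
| 5 | 0 | $r$ | $p$ | 0 | 0 | −3 | 0 | 21 | 0 | 36 |
| 6 | $pq$ | $pq$ | $\ell$ | 46★ | 20★ | 20★ | 6★ | −30 | −30 | 180, 0 |
| 7 | $pq$ | $pq$ | $df$ | 46 | 20 | 20 | −12 | −21 | 0 | 210, 48 |
| 8 | $pq$ | $pq$ | $r$ | 46 | 0 | 0 | 0 | −21 | 0 | 142, 16 |
| 9 | $pq$ | $r$ | $df$ | 0 | 20 | 20 | −12 | 21 | 0 | 110, 200 |
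| 10 | $pq$ | $r$ | $pq$ | 0 | 0 | 0 | 0 | 21 | 0 | 42, 168 |
| 11 | $pq$ | $r$ | $\ell$ | 0 | 20 | 20 | 6 | 21 | −30 | 98, 152 |
| 12 | $pr$ | $pr$ | $d$ | 23 | −6 | 20 | −6 | −30 | 0 | 54, 0 |
| 13 | $pr$ | $pr$ | $\ell f$ | 23 | 3 | 20★ | 0★ | −30 | −30 | 48, 3 |
| 14 | $pr$ | $pr$ | $q$ | 23 | 3 | 0 | 0 | 0 | 0 | 98, 116 |
| 15 | $pr$ | $q$ | $\ell f$ | 23 | 23 | 20 | 0 | −30 | −30 | 88, 136 |
| 16 | $pr$ | $q$ | $pr$ | 23 | 23 | 0 | 0 | 0 | 0 | 138, 276 |
| 17 | $pr$ | $q$ | $d$ | 23 | 23 | 20 | −6 | −30 | 0 | 112, 232 |
| 18 | $pqr$ | $pqr$ | $\ell$ | 46★ | 26★ | 26★ | 6★ | −30 | −30 | 204, 24, 288, 288, 3 |
| 19 | $pqr$ | $pqr$ | $d$ | 46 | −6 | 26 | −6 | 0 | 0 | 218, 200, 164, 356, 248 |

Bonuses are needed only in these entries:

- rows 1 and 2: $-6+6=0$;
- row 6, class $pq$: $-72+6\cdot12=0$;
- row 13, class $pr$: $-24+6\cdot2+\frac{15}4\cdot4=3$;
- row 18, class $pq$: $-48+6\cdot12=24$;
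- row 18, class $pqr$: at least $-96+6\cdot4+\frac{15}4\cdot20=3$.

Wherever the full bonus 6 is used, the ends either share a spin loop in $W_{00}$ or are joined by the open links, and those links only merge loops. The one exception is $W_{11}$ in class $pq$. There the exterior spin lines are $(16),(25),(34)$ and the interior ones are $(13),(46),(25)$. Both ends again lie on one loop, namely $1\,3\,4\,6$. Thus $S\ge0$ in every case.

For the second claim in (10), use $g'\le w(V_0)+w(V_1)$.

- In rows 1, 6, 13, 15 and 18, this sum equals $g$.
- In rows 2 and 12, it is at most $3g$.
- In row 8 the hull avoids $V_1$, so $2g'\le16\le S$.
- In all other rows, $S\ge2(w(V_0)+w(V_1))$.

These bounds also hold for leg 2, so they cover the time-reversed cases. This proves (10).

**Summation.** By the choice of the auxiliary values,

$$\sum_{i,j}w(W_{ij})\,\text{score}(W_{ij})=S+30g+21\,w(V_0)\big(\mathbf 1[a\in\Gamma]-\mathbf 1[b\in\Gamma]\big),$$

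where the indicators refer to $V_0$. The last term cancels between the left and right ribbons of a plaquette.

Inserting a cut has rate $J_p$ and adds one link of weight $1/2$. This expression therefore enters the expected score with the factor $J_p/2$. By the first bound in (8), subtracting $23B$ lowers $30g$ by at most $23(J_d/J_p)g$.

Put $\delta=\min\{8,\ 30-23J_d/J_p\}$. By (10),

$$S+\delta g\ge\frac\delta8(S+8g)\ge\frac\delta4(g+g').$$

Averaged over the exterior and summed over ribbons, $g+g'$ gives $\mathbb Em(s)$. The resulting constant is $J_p\delta/8=15\Delta_*$. ∎

### 3.6 The gap

Define

$$Q(t)=\Delta_*\int_t^\beta\mathbb Em(s)\,ds+\tfrac{11}{15}\,\mathbb EC_\beta.$$

Inequality (9) and Lemma 3 give $Q(t)\le\mathbb Em(t)\le4N$. Since $Q'=-\Delta_*\mathbb Em$ almost everywhere, we have $Q'\le-\Delta_*Q$. Consequently

$$\mathbb P(K\text{ reaches height }\beta)\le\mathbb EC_\beta=\tfrac{15}{11}Q(\beta)\le6Ne^{-\beta\Delta_*}.$$

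Comparing with (6) as $\beta\to\infty$ at fixed $N$ gives $\Delta_N\ge\Delta_*$. ∎

## 4 Conclusions

The direct first order transition found in [1] holds for all couplings, with a uniform gap to every mixed sector. The plaquette gap is proved for $J_d<\frac{30}{23}J_p$. This range contains the homogeneous chain $J_d=J_p$ and the whole plaquette phase of the orthogonal-dimer chain. The zero-field phase diagram of the latter, two gapped phases separated by one level crossing, is therefore established on even rings.

The constants are not sharp. At $J_d=J_p$ our bound is $7J_p/120$, whereas diagonalisation gives about $0.609J_p$ [1].

The claim of a gap for all parameters is not fully settled. It remains open for $\frac{30}{23}\le J_d/J_p\le x_0$ with $J_f\le J_f^c$, and we have no explicit value for $x_0$. By part (a), any failure in this window would have to come from the unfrustrated chain $H_P$.
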